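# Striped condensates in two-dimensional Raman lattices: exact results for the four-Fermi-Wilson model at finite $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hubbard model with Dirac-Wilson spin-orbit coupling, a lattice Gross-Neveu model in (2+1) dimensions, has been predicted to turn from a Chern insulator into a ferromagnet with a homogeneous $\pi$ condensate. We prove that this ferromagnet is never an equilibrium state. The proof covers every finite number of flavours $N$, every non-zero coupling, all masses, anisotropies and temperatures, and Wilson parameters $0<r\le1$. In a periodic equilibrium state the scalar condensate must be uniform, and any $\pi$ condensate must form stripes of period two. For $N=1$ and strong anisotropy, we prove that striped ground states exist and find their limiting order parameter exactly, both in the compass regime and at intermediate coupling.

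---

Which symmetries an interacting vacuum can break is a question that positivity sometimes settles without a solution of the theory. The best-known instance is the Vafa-Witten argument for parity [1]. It is delicate [2], and Wilson fermions can evade it by forming the Aoki condensate [3].

The same question arises for correlated Chern insulators, since the Qi-Wu-Zhang model [4] is a Wilson fermion. Ziegler *et al.* [5,6] proposed to realise its interacting version in Raman lattices. Using large-$N$, product-state and tensor-network methods, they obtained a phase diagram in which the quantum anomalous Hall phase gives way to a ferromagnet. Tirrito, Hands and Bermudez [7] noted that the strongly anisotropic model decouples into Ising chains, and stated that the coupling between chains aligns them.

We are not aware of rigorous results on this ordered phase. Fabbri and Goller [8] proved long-range order for naive and staggered Gross-Neveu models in (1+1) dimensions at large even $N$. Closest to our method are recent proofs that all energy-minimising states of the Heisenberg antiferromagnet [9], and symmetric Gibbs states of classical $O(N)$ models [10], are reflection positive. In those models every spin component couples across the reflection plane. Here, for $r=1$, only half of the spinor does.

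Below we show that the chains lock with alternating signs. We rely on fermionic reflection positivity [11], chessboard estimates [12,13], and a maximisation argument of Dyson, Lieb and Simon [14]. The new ingredient is a Gaussian-domination bound for composite operators, built from the boundary fermions and their time derivatives.

*The model.—* In terms of canonical fermions $c_n$ with two spin components and $N$ flavours, the Hamiltonian of Ref. [5] is

$$
H=-\sum_{n,j}t_j\Big(c_n^\dagger\frac{r_j\sigma^z+i\sigma^j}{2}c_{n+e_j}+{\rm H.c.}\Big)+\sum_n\Big(h\tau^z_n-\frac U2(\tau_n^z)^2\Big). \tag{1}
$$

Here $\sigma^1=\sigma^x$, $\sigma^2=\sigma^y$ and $\tau^\alpha_n=c_n^\dagger\sigma^\alpha c_n$. The couplings are $t_j=1/a_j>0$, $h=m+\sum_jr_j/a_j$ and $U=g^2/Na_1a_2$. We work in the full Fock space, on an antiperiodic $L_1\times L_2$ torus $\Lambda$ with $L_j\in4\mathbb N$. A column is a line of fixed $n_1$.

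The condensates $\Pi_1,\Pi_2,\Sigma$ are the expectations of $\tau^x,\tau^y,\tau^z$, and $\rho_n=c_n^\dagger c_n-N$ is the charge. To these four operators we assign the signs

$$
(\epsilon_1,\epsilon_2)=(-,+),\ (+,-),\ (+,+),\ (-,-)\quad\text{for}\quad A=\tau^x,\ \tau^y,\ \tau^z,\ \rho. \tag{2}
$$

A periodic equilibrium state is a periodic infinite-volume state of minimal free-energy density, or of minimal energy density at zero temperature. Throughout, $C$ and $c$ are positive constants independent of the volume.

*Reflection positivity and the link Fock space.—* Let $0<r_j\le1$. With time step $a_0$ and antiperiodic boundary conditions, the Euclidean action is

$$
S=\sum_xV(\bar\psi_x\psi_x)-\sum_{x,\mu}\frac{\kappa_\mu}{2}\big[\bar\psi_x(r_\mu-\gamma_\mu)\psi_{x+e_\mu}+\bar\psi_{x+e_\mu}(r_\mu+\gamma_\mu)\psi_x\big], \tag{3}
$$

where $(\gamma_0,\gamma_1,\gamma_2)=(\sigma^z,\sigma^y,-\sigma^x)$, $\kappa_0=r_0=1$ and $\kappa_j=a_0t_j$. The real polynomial $V$ is chosen so that the transfer matrix is $1-a_0H+O(a_0^2)$ [15]. The operators $c,c^\dagger$ are represented by $\psi,\bar\psi\gamma_0$. Up to a constant, those in Eq. (2) become $i\bar\psi\gamma_1\psi$, $i\bar\psi\gamma_2\psi$, $\bar\psi\psi$ and $\bar\psi\gamma_0\psi$. As $a_0\to0$, partition functions and time-ordered correlators converge to those of $H$. This limit is always taken first.

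Let $\theta$ reflect in a plane that bisects links in direction $\mu$. Let $\Theta$ be the antilinear, order-reversing map $\psi_x\mapsto\bar\psi_{\theta x}\gamma_\mu$, $\bar\psi_x\mapsto\gamma_\mu\psi_{\theta x}$. It preserves $S$ and sends $\bar\psi\mathsf M\psi$ to $\bar\psi\gamma_\mu \mathsf M^\dagger\gamma_\mu\psi$. Hence it multiplies $A$ by $\epsilon_j$ for $\mu=j$, and by $1$ for $\mu=0$. Reflections in different directions commute on even functions.

The plane and its antipode cut the torus in two. In the eigenbasis of $\gamma_\mu$, the terms of $-S$ joining the halves are $\sum_\alpha\kappa_\alpha\Theta(\xi_\alpha)\xi_\alpha$, where the $\xi_\alpha$ are boundary fields of the left half. On its right face they are $\psi_+,\bar\psi_-$ with weight $\kappa_\mu(1+r_\mu)/2$, and $\psi_-,\bar\psi_+$ with weight $\kappa_\mu(1-r_\mu)/2$. On the other face the subscripts are exchanged. Fields of zero weight are omitted.

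For a function $F$ of the left half, define a vector in the Fock space of the labels $\alpha$ by

$$\Phi_F(I)=\prod_{\alpha\in I}\kappa_\alpha^{1/2}\int_{\rm left}e^{-S_{\rm left}}\,\xi_IF,$$

where $\xi_I$ is the ordered product over the set $I$. Expanding the joining terms gives

$$
\int e^{-S}\,\Theta(F)\,G=(\Phi_F,\Phi_G),\qquad \Phi_{\xi_\alpha F}=\kappa_\alpha^{-1/2}f_\alpha\Phi_F, \tag{4}
$$

with $f_\alpha$ canonical annihilation operators.

The first identity is reflection positivity. It implies the chessboard estimate [12]. Tile the torus with $\Omega$ blocks, an even number in each subdivided direction, and let $\theta_b$ carry a reference block to block $b$ by successive reflections. Then even block functions obey

$$
\Big|\Big\langle\prod_b\theta_bF_b\Big\rangle\Big|\le\prod_b\Big\langle\prod_{b'}\theta_{b'}F_b\Big\rangle^{1/\Omega}. \tag{5}
$$

By the second identity, an even polynomial $P$ in the $\xi_\alpha$ acts as an operator $\hat P$, and $\Theta P$ acts as $\hat P^\dagger$. The insertion $P-\Theta P$ is therefore anti-Hermitian. If $P_1,\dots,P_k$ involve disjoint sets of boundary fields and $\|\hat P_b\|\le R$, then for real $z$

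$$
\Big|\int e^{-S}\Theta(F)\prod_{b=1}^k\big[1\pm z(P_b-\Theta P_b)\big]G\Big|\le(1+4z^2R^2)^{k/2}\|\Phi_F\|\,\|\Phi_G\|. \tag{6}
$$

The right-hand side has no term linear in $z$.

*Absence of homogeneous $\pi$ condensates.—* Let $\mathcal F(\varrho)={\rm tr}\,\varrho H+\beta^{-1}{\rm tr}\,\varrho\log\varrho$.

**Theorem 1.** *Fix $N\ge1$, $U\ne0$, $h$, $t_j>0$, $0<r_j\le1$ and $\beta_0>0$. There is $c>0$ such that, on every torus and for all $\beta\in[\beta_0,\infty]$, every density matrix satisfies*

$$
\mathcal F(\varrho)-\min\mathcal F\ \ge\ c\sum_{n,j,A}\big|{\rm tr}\,\varrho\,(A_{n+e_j}-\epsilon_jA_n)\big|^{10}. \tag{7}
$$

Restricting a periodic equilibrium state to a large box makes the left-hand side $o(|\Lambda|)$. Every such state therefore has

$$
\langle\tau^x_n\rangle=(-1)^{n_1}\Pi_1,\quad\langle\tau^y_n\rangle=(-1)^{n_2}\Pi_2,\quad\langle\tau^z_n\rangle=\Sigma,\quad\langle\rho_n\rangle=(-1)^{n_1+n_2}\rho_0. \tag{8}
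$$

In particular, define the exact effective potential as the least free-energy density of translation-invariant states with given condensates. It obeys $V_{\rm eff}(\boldsymbol\Pi)\ge V_{\rm eff}(\boldsymbol 0)+c(\Pi_1^{10}+\Pi_2^{10})$, so the ferromagnet cannot even coexist with the true equilibrium states.

*Proof.* Take $j=1$ and $\beta<\infty$. The case $j=2$ follows by a quarter turn of lattice and spin, and $\beta=\infty$ by a limit. Put

$$B_n=A_n-\epsilon_1A_{n+e_1},\qquad H_\nu=H-\nu\sum_{n_1\ {\rm even}}(-1)^{n_1/2}\epsilon_2^{n_2}B_n .$$

The source is what repeated reflection of a $2\times1$ block produces from $\nu B_0$. Thus $H_\nu$ is reflection positive across all faces of these blocks, and in time. We claim that, uniformly in volume and $\beta\ge\beta_0$,

$$
|\langle B_0\rangle_\nu|\le C|\nu|^{1/9}. \tag{9}
$$

Granting this, the source lowers the free energy by at most $C|\Lambda||\nu|^{10/9}$. By Eq. (5), an arbitrary source $-\sum_{n_1\,\rm even}\nu_nB_n$ lowers it by at most $C\sum|\nu_n|^{10/9}$. The variational principle gives

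$$\mathcal F(\varrho)-\min\mathcal F\ge\sum_{n_1\ \rm even}\big(\nu_n\,{\rm tr}\varrho B_n-C|\nu_n|^{10/9}\big).$$

Optimising each $\nu_n$, and averaging over $A$, $j$ and the parity of $n_j$, yields Eq. (7). It remains to prove Eq. (9) for small $\nu$, which we do in three steps.

*(a) The boundary fields generate the condensates.* For each flavour, let $u_n,v_n$ annihilate the $\sigma^y=\pm1$ spinors $(1,\pm i)/\sqrt2$. Then $\tau^z=\sum(u^\dagger v+v^\dagger u)$, and $u,u^\dagger$ are represented by the boundary fields $\psi_+,\bar\psi_-$.

Write $\dot X=[X,H_\nu]$. From $[u,\tau^z]=v$ one finds $\{[u,(\tau^z)^2],u^\dagger\}=1-2v^\dagger v$. Moreover, the only term of $\dot u_{n+e_2}$ that contains $v_n$ is $-\frac12t_2r_2v_n$. Hence

$$
\{\dot u_n,u_n^\dagger\}=Uv_n^\dagger v_n+{\rm const},\qquad v_n=-\frac{2}{Ut_2r_2}\big[\dot u_{n+e_2},\{\dot u_n,u^\dagger_n\}\big]. \tag{10}
$$

Each $A_0$ is therefore an even polynomial in $u$, $u^\dagger$ and their dotted versions on the sites $0$ and $e_2$. Its monomials have at most four factors, at most two of them dotted.

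*(b) Smearing in time.* Choose $\delta\le1$ with $\beta/\delta$ an even integer. Assign to the factors of each monomial disjoint, time-ordered subintervals of $(0,\delta)$, each of length $\delta/4$ and carrying a smooth bump $\varphi$ of unit integral. Replace an undotted factor by the lattice sum for $\int\varphi\,\xi$, and a dotted one by that for $\int\varphi'\xi$. Call the resulting polynomial $P$.

Since $\kappa_\alpha\propto a_0$, these factors act in Eq. (4) with norms at most $C\|\varphi\|_2\le C\delta^{-1/2}$ and $C\|\varphi'\|_2\le C\delta^{-3/2}$. We may therefore take $R=C\delta^{-4}$.

After integration by parts, $\langle P\rangle_\nu$ is an average of correlators of the original operators at ordered times in $(0,\delta)$. Differentiating in one of these times inserts a commutator of $H_\nu$ with a local operator. By Hölder's inequality, an ordered thermal correlator is bounded by the product of the operator norms. Consequently $\langle P\rangle_\nu=\langle A_0\rangle_\nu+O(\delta)$, uniformly in volume and $\beta$.

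The reflection $\Theta$ between columns $0$ and $1$ maps $H_\nu$ to $H_{-\nu}$. Applying the last estimate at $-\nu$ as well, we obtain

$$
\langle P-\Theta P\rangle_\nu=\langle B_0\rangle_\nu+O(\delta). \tag{11}
$$

*(c) Removing the insertions.* Apply Eq. (5) to $K=1+z(P-\Theta P)$, with blocks of size $2\times2\times\delta$. This gives $|\langle K\rangle_\nu|\le\langle\prod_b\theta_bK\rangle_\nu^{1/\Omega}$. Every reflected copy of $K$ is a factor of the type in Eq. (6), with the same $R$.

Consider the following finite family of unnormalised integrals. Each column carries a source $\pm\nu\sum_{n_2}\epsilon_2^{n_2}A_n$. Each interface between columns is either empty or filled with $k=L_2\beta/2\delta$ such factors. We divide by $(1+4z^2R^2)^{k/2}$ for every filled interface.

Among the members of maximal modulus, pick one with the fewest filled interfaces. Suppose it has one, and apply Eq. (6) there. This bounds its modulus by the geometric mean of two members, each formed by doubling one half and leaving the two cut interfaces empty. Both are then maximal, and one of them has fewer filled interfaces, a contradiction.

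The maximum is thus a partition function with sources only. It exceeds that of $H_\nu$ by at most a factor $e^{C\beta|\nu||\Lambda|}$. Since $\Omega=\beta|\Lambda|/4\delta$,

$$
\big|1+z\langle P-\Theta P\rangle_\nu\big|\le(1+Cz^2\delta^{-8})^{1/2}e^{C|\nu|\delta}. \tag{12}
$$

Take $\delta$ between $\frac12|\nu|^{1/9}$ and $|\nu|^{1/9}$, and $z=\pm\delta^9$. The right-hand side is then $1+O(\delta^{10})$, and Eq. (11) gives Eq. (9). ∎

*Degeneracy of the large-$N$ saddle point.—* There is a simple reason why the saddle point misses this constraint. Set $r_1=1$, and replace the interaction by static fields $\Sigma\,\tau^z_n+s_{n_1}\Pi\,\tau^x_n$ with arbitrary column signs $s_{n_1}=\pm1$.

At fixed momentum $k_2$, the off-diagonal matrix elements connect the orbitals along the path $\cdots v_{n_1},u_{n_1},v_{n_1+1},u_{n_1+1}\cdots$. The signs enter only through the elements $h+\Sigma-t_2r_2\cos k_2-is_{n_1}\Pi$, whose moduli do not depend on them. On an open strip their phases can be gauged away.

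All $2^{L_1}$ patterns thus have the same saddle-point energy, up to boundary terms. Phase boundaries computed with a homogeneous ansatz apply equally to the stripe at that order. Theorem 1 shows that at any finite $N$ only the stripe can survive.

*Stripe order and the quantum compass limit.—* We now show that the stripe does occur. Let $N=1$, $r_j=1$, $U>0$ and $J=t_2^2/2U$. Denote by $\Pi_*$ the supremum of $|\langle\tau^x_n\rangle|$ over periodic ground states. Put $\Pi_\eta=(1-\eta^2)^{1/8}$ for $|\eta|<1$ and $\Pi_\eta=0$ for $|\eta|>1$.

**Theorem 2.** *Fix $\eta$ with $|\eta|\ne1$. Then $\Pi_*\to\Pi_\eta$ in each of the limits*

$$
\text{(i)}\ \ \frac{t_1}{t_2}\to0,\ \ \frac{t_2}{U}\to0,\ \ \frac hJ\to\eta;\qquad\text{(ii)}\ \ \frac{t_1}{t_2}\to0,\ \ \frac h{t_2}\to0,\ \ \frac{4t_2}{U}\to\eta>0. \tag{13}
$$

For $|\eta|<1$, ground states with $\langle\tau_n^x\rangle=\pm(-1)^{n_1}\Pi$ and $\Pi>0$ therefore exist on an open set of couplings. The infinite-volume limit precedes Eq. (13), so this is a statement about coupled columns.

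Limit (i) is the compass regime. There $\Pi_\eta$ replaces the product-state formula $(1-h^2/4J^2)^{1/2}$ of Ref. [5], and the critical field is that of the Ising chain [7]. Limit (ii) gives stripes at every finite coupling $g^2>4a_1$.

*Proof.* Use units $J=1$ in (i) and $U=4$ in (ii). Let $E_0$ be the ground-state energy. Divide the columns into cells of $\ell$ sites, with $L_2\in4\ell\mathbb N$, and let $M$ be the cell average of $\tau^x$. Group consecutive cells into $N_d=|\Lambda|/2\ell$ dominoes, and assign to each domino

$$w=(M^2-\Pi_\eta^2)^2+(M'^2-\Pi_\eta^2)^2+(M-M')^2\le6 .$$

Let $W$ be the sum of $w$ over all dominoes.

*(a) Energy cost.* We claim that there is $\Delta>0$ with the following property. For every $\zeta>0$ and all large $\ell$, if the couplings are close enough to their limit and $L_2$ is large, then

$$
H-E_0\ge\Delta\,(W-\zeta N_d). \tag{14}
$$

Consider first the Ising ring $H_I=-\sum X_iX_{i+1}+\eta\sum Z_i$, with $M$ built from the $X_i$. In each parity sector, the Jordan-Wigner solution gives

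$$H_I-E_I\ge2\big|1-|\eta|\big|\sum_i d_i^\dagger d_i-O(1),$$

where the $d_i$ are real-space quasiparticles. The Bogoliubov coefficients are analytic in momentum, so each Majorana operator has exponentially decaying weights in the $d_i,d_i^\dagger$.

The operator $w$ is a combination, with bounded total coefficient, of products of at most $4\ell$ Majoranas. Up to $O(\ell e^{-c\ell})$, it thus involves only the $4\ell$ modes nearest to its domino. If $Q$ projects onto their vacuum, then

$$w\le2QwQ+2(1-Q)w(1-Q)\le2\langle w\rangle_{\rm vac}+O(\ell e^{-c\ell})+12\sum_{\rm nearest}d_i^\dagger d_i .$$

On even observables, the infinite-volume vacuum is the equal mixture of ergodic states with magnetisation $\pm\Pi_\eta$ [16]. Hence $\langle w\rangle_{\rm vac}\to0$ as $\ell\to\infty$. Each mode serves two dominoes, so summing proves Eq. (14) for $H_I$.

In limit (i), let $D_n=1-(\tau_n^x)^2$ project onto an empty or doubly occupied site, and let $D=\sum D_n$. Up to a constant,

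$$H-\Delta W=\tfrac U2D+T_++T_0+T_-+Y,$$

where the hopping terms $T_\pm,T_0$ change $D$ by $\pm2,0$, and $Y$ has local terms of order one. Conjugating by $e^{\mathcal S}$ with $\mathcal S=(T_+-T_-)/U$ [17] gives

$$\tfrac U2D+T_0+Y+V_2+O(|\Lambda|t_2/U),\qquad V_2=[\mathcal S,T_0]+\tfrac12[\mathcal S,T_++T_-].$$

Here $\pm T_0\le Ct_2D$. In a state with $\langle D\rangle=y|\Lambda|$, resetting the sites with $D_n=1$ to a fixed spin changes $\langle Y+V_2\rangle$ by $O(\sqrt y\,|\Lambda|)$. The cost $Uy|\Lambda|/4$ outweighs this up to $O(|\Lambda|/U)$. Up to $o(1)|\Lambda|$, the lowest eigenvalue is therefore that of $Y+V_2$ projected onto $D=0$.

On that subspace $V_2=-T_-T_+/U$. This is the compass exchange, equal to $-(1+\tau^x\tau^x)$ on $e_2$ bonds and $-(t_1/t_2)^2(1+\tau^y\tau^y)$ on $e_1$ bonds. The latter tends to zero. The same reduction applies to $H$ itself, so Eq. (14) follows from the Ising case.

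In limit (ii) it suffices to treat $t_1=h=0$ and $t_2=\eta$, since the remainder is small per site. We use the Ising representation of the Creutz-Hubbard ladder [18]. In the $\sigma^x$ basis, hopping connects only the modes $(-,i)$ and $(+,i+1)$. Set $q_i=1$ if this pair holds exactly one fermion, and $q_i=-1$ (a defect) otherwise. The $q_i$ are conserved. With $X_i=1-2n_{-,i}$, a column becomes

$$H_q=-\sum_i q_iX_iX_{i+1}+\eta\sum_{q_i=1}Z_i,\qquad\tau^x_i=\tfrac12(X_i+q_{i-1}X_{i-1}).$$

Changing signs of the $X_i$ removes $q$ from all bonds but one. Then $H_q=\frac12(H_I+H_I')+O(1)$, where $H_I'$ is the unitarily equivalent ring with $Z_i\to-Z_i$ at the defects. Dominoes without defects are controlled by the Ising bound, up to $O(1/\ell)$ each.

At a defect, the vacua of $H_I$ and $H_I'$ give $Z_i$ opposite, non-zero expectations. By the truncation used above, every state must then have an expected number at least $c$ of quasiparticles, of one kind or the other, within a fixed distance. The number of defects is thus at most $C(H_q-E_I)+O(1)$, with $C$ independent of $\ell$. Since $w\le6$, Eq. (14) holds with a smaller $\Delta$.

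Equation (14) implies that $w$ has mean at most $\zeta$ in every periodic ground state. Together with Eq. (8), this proves $\limsup\Pi_*\le\Pi_\eta$. From now on $|\eta|<1$.

*(b) Tilting.* We use the exponential weights of Combes and Thomas [19]. Let $\Gamma$ be a real function of the $\tau^x_n$ that changes by at most $\lambda$ when one of them changes by one unit. For small $\lambda$,

$$
{\rm Re}\,(e^\Gamma He^{-\Gamma})-E_0\ge\tfrac12(H-E_0)-C\lambda^2|\Lambda|. \tag{15}
$$

Indeed, in the $\sigma^x$ occupation basis, every off-diagonal matrix element is multiplied by a hyperbolic cosine equal to $1+O(\lambda^2)$. This settles case (ii). In case (i), each hop toggles $D_n$ and has amplitude $O(\sqrt U)$, so by Cauchy-Schwarz its correction is bounded by $C\lambda^2(UD_n+1)$. The same inequality applied to the hopping itself gives $UD\le C(H-E_0+|\Lambda|)$, and Eq. (15) follows.

*(c) Chessboard weights.* Insert projectors on the values of $M$ at times spaced by $\delta$, and let $\beta\to\infty$ at fixed volume. Call a cell weak if $|M|<\Pi_\eta/2$. We distinguish two kinds of bad block.

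A bad spatial domino has a weak cell or $MM'\le0$, so that $w\ge w_0=9\Pi_\eta^4/16$. Reflecting it throughout space-time produces the same projector $Q$ at every time, with $W\ge w_0N_d$ on its range. Its weight in Eq. (5) is at most $p_1=\|Qe^{-\delta(H-E_0)}\|^{1/N_d}$.

To estimate this, put $\phi_t=e^{\Delta tW/2}e^{-t(H-E_0)}\phi$ for $0\le t\le\delta$. Equation (15) with $\lambda\le C\delta/\ell$, together with Eq. (14), gives

$$\partial_t\log\|\phi_t\|\le(\Delta\zeta/2+C\delta^2/\ell)N_d .$$

A bad temporal domino is one cell with $M\ge\Pi_\eta/2$ at one time and $M\le-\Pi_\eta/2$ at the next, or the reverse. Its reflections produce projectors $Q_\pm$ on whose ranges $\pm\sum(-1)^{n_1}\tau^x_n\ge\Pi_\eta|\Lambda|/2$. Its weight is at most $p_2=\|Q_+e^{-\delta(H-E_0)}Q_-\|^{\ell/|\Lambda|}$. With $\Gamma=\lambda\sum(-1)^{n_1}\tau^x_n$, Eq. (15) bounds this norm by $e^{-(\lambda\Pi_\eta-C\delta\lambda^2)|\Lambda|}$.

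Integrating the first estimate and optimising $\lambda$ in the second,

$$
p_1\le e^{-\Delta\delta(w_0-\zeta)/2+C\delta^3/\ell},\qquad p_2\le e^{-c\ell/\delta}. \tag{16}
$$

Choosing first $\delta$ and then $\ell$ large makes $p=\max(p_1,p_2)$ as small as we wish. Any other product of projectors has weight at most one.

*(d) Contours.* We adapt the Peierls argument of Ref. [13] to the space-time cells of a single column. Projectors at different times do not commute, so we use an exact expansion. Let $s$ be the sign of $M$, with $s=1$ at $M=0$. For two cells $0$ and $x$ at equal times,

$$s_0s_x=\prod_{\mathcal C}(1-2\,\mathbf 1_{\mathcal C}).$$

The product runs over connected, closed sets of dual edges that cross the segment from $0$ to $x$ an odd number of times. The factor $\mathbf 1_{\mathcal C}$ indicates that $\mathcal C$ is a connected component of the boundary between opposite signs. A contour with $n$ edges either encloses one endpoint or is longer than the segment. There are hence at most $C^n$ of them.

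On expanding the product, only families of disjoint contours contribute. A family with $n$ edges in total depends on at most $4n$ cells. Splitting the range of $M$ at $0$ and $\pm\Pi_\eta/2$ writes its indicator as a sum of at most $4^{4n}$ products of cell projectors.

In each product, every edge either crosses a bad domino or borders a weak cell, which lies in a bad spatial domino. A bad domino accounts for at most five edges. One of the four domino tilings thus contains at least $n/20$ bad blocks. Equation (5) now gives, uniformly in $x$ and the volume,

$$
|\langle s_0s_x\rangle-1|\le\exp\Big(2\sum_{n\ge1}C^np^{n/20}\Big)-1. \tag{17}
$$

*(e) Locking the columns.* Let $\mathcal M$ be the average of $\tau^x$ over a whole column, and fix $\varepsilon>0$. Equation (14) makes $\langle|M|\rangle$ close to $\Pi_\eta$. With Eq. (17), for couplings close enough to the limit,

$$\langle|\mathcal M|\rangle\ge\langle s_0\mathcal M\rangle\ge\Pi_\eta-\varepsilon .$$

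Measure the sign of each column with smooth functions $\chi_\pm(\mathcal M)$, where $\chi_+^2+\chi_-^2=1$ and $\chi_\pm=0$ for $\pm\mathcal M\le-\varepsilon$. This multiplies off-diagonal matrix elements by $1-O(L_2^{-2})$, so it costs energy $o(|\Lambda|)$. Consequently, for every $\nu>0$, some choice of column signs satisfies

$$\inf{\rm spec}\Big(H-\nu\sum_ns_{n_1}\tau_n^x\Big)\le E_0-\nu|\Lambda|(\Pi_\eta-3\varepsilon)+o(|\Lambda|).$$

By Eq. (5) with whole columns as blocks, the alternating choice has the lowest energy of all. Periodic ground states with this staggered source therefore have a staggered condensate of at least $\Pi_\eta-3\varepsilon$. Any limit of them as $\nu\downarrow0$ is a periodic ground state of $H$ with the same bound. ∎

*Outlook.—* For $0<r_j\le1$, the $\pi$-condensed phase of the four-Fermi-Wilson model can only be a stripe, and for $N=1$ this stripe exists. The difference from the ferromagnet is measurable. The gauge transformation to the atomic basis [5] multiplies $\tau^x$ by $(-1)^{n_1+n_2}$, so the Bragg peak of $\Pi_1$ should appear at $(0,\pi)$ instead of $(\pi,\pi)$. Equation (8) also justifies, for periodic states, the uniform scalar condensate assumed in the Chern-number calculation of Ref. [5].

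Several questions remain open. We have proved existence only at zero temperature and strong anisotropy, without explicit thresholds. For $|\eta|>1$ we have shown only that the condensate tends to zero. The constant in Theorem 1 is not uniform in $N$, and we have not located the boundaries of the Chern insulators. Finally, our positivity argument fails for $r_j>1$, where the transverse exchange found in Ref. [7] changes sign. That regime is the natural place to look for a true ferromagnet.
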